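\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{Corners over quasirandom groups by moments and sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin showed that a dense subset of the Cartesian square of a highly
quasirandom compact group contains many corners, of each of two kinds, for most
common differences, and that for one kind the good differences form a syndetic
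set. We give short, self-contained proofs of these theorems, using no regularity
lemma and no box norms. In the syndeticity theorem the number of translates
becomes polynomial, and the required quasirandomness drops by one exponential.
\end{abstract}

\section{Introduction}

By the theorem of Ajtai and Szemer\'edi~\cite{AS}, every dense subset of the
square of a large cyclic group contains a corner $\{(x,y),(x+r,y),(x,y+r)\}$ with
$r\neq0$. Over a non-Abelian group this pattern splits into two: the
\textbf{na\"\i ve corners} $\{(x,y),(gx,y),(x,gy)\}$, and the \textbf{BMZ corners}
$\{(x,y),(gx,y),(gx,gy)\}$ of Bergelson, McCutcheon and Zhang~\cite{BMZ}.

Throughout, $G$ is a compact metrizable group, possibly finite, with Haar
probability measure $m$. It is \textbf{$D$-quasirandom}~\cite{Gow} if each of its
nontrivial irreducible unitary representations has dimension at least $D$. A
subset of $G$ is \textbf{$K$-left-syndetic} if $G$ is covered by at most $K$ of
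its left translates. For a Borel function $f:G^2\to[0,1]$, the two kinds of
corner with common difference $g$ are counted by
\begin{align*}
N_f(g)&:=\iint f(x,y)f(gx,y)f(x,gy)\dd x\dd y,\\
M_f(g)&:=\iint f(x,y)f(gx,y)f(gx,gy)\dd x\dd y.
\end{align*}

We reprove the three main results of Austin~\cite{Aus}, and keep his lettering.
In each of them $E\subseteq G^2$ is a Borel set of Haar measure $\delta$.

\begin{thmB}
If $G$ is $D$-quasirandom and $\eps>0$, then
$A:=\{g:\ N_{1_E}(g)\geq\delta^3-\eps\}$ satisfies
\[m(G\setminus A)\leq\min\{1,\,7D^{-1/2}/\eps^2\}\leq 2\sqrt3\,D^{-1/4}/\eps.\]
\end{thmB}

\begin{thmC}
Let $\eps\in(0,1/2)$ and $n:=\lceil20/\eps^2\rceil$. If $G$ is
$16^n$-quasirandom, then $B:=\{g:\ M_{1_E}(g)\geq\delta^4-\eps\}$ satisfies
$m(B)\geq1-\eps$.
\end{thmC}

\begin{thmD}
Under the hypotheses of Theorem C, the set $B$ is $n^3$-left-syndetic.
\end{thmD}

The last bound in Theorem B is the one in~\cite{Aus}. Theorem C appears there
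with $D=\exp(\eps^{-O(1)})$, and Theorem D with $D=\exp\exp(\eps^{-O(1)})$ and
$K=\exp(\eps^{-O(1)})$. Here $D=\exp(O(\eps^{-2}))$ serves for both, and
$K=O(\eps^{-6})$.

Syndeticity was first obtained by Bergelson, Robertson and
Zorin-Kranich~\cite{BRZ}, without bounds and for certain classes of finite
groups, using ultraproducts. Austin's proof of Theorem C applies the weak
regularity lemma~\cite{FK} three times and controls the errors by three box
norms; see also the exposition in~\cite[Section 5]{Vio}. His proof of Theorem D
adds a second scale of regularization and an analysis of intersections of
`anti-neighbourhoods'. Zorin-Kranich~\cite{ZK} later showed that BMZ counts in
every dimension concentrate around their mean. That argument again uses box norms
and weak regularity, and gives neither the bound $\delta^4$ nor syndeticity.
Jaber, Lovett and Ostuni~\cite{JLO} need far less quasirandomness to find BMZ
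corners, but their lower bound on the count is quasi-polynomial in $\delta$.

We follow~\cite{ZK} in comparing $M:=M_{1_E}$ with its mean. Theorems C and D then
reduce to three independent facts.
\begin{itemize}
\item The mean is at least about $\delta^4$. This is proved by sampling one
variable $n$ times.
\item The variance is at most $2D^{-1/2}$. This is proved by applying the
Cauchy--Schwarz inequality with $M$ minus its mean as the test function, so $1_E$
need not be decomposed.
\item In \emph{every} compact group, $M$ is nearly as large as its mean on a
syndetic set. This is proved by two rounds of sampling.
\end{itemize}
For Theorem B we use the same Schur identity as Austin, but we only have to
estimate the mean of $N_f$. The second moment then follows because $N_f^2$ is
itself an average of na\"\i ve corner counts.

Section~\ref{sec:prelim} proves the elementary tools, Section~\ref{sec:naive}
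treats na\"\i ve corners, and Section~\ref{sec:BMZ} treats BMZ corners. The only
outside results used, beyond basic measure theory, are the Peter--Weyl theorem
and the Schur orthogonality relations.

\section{Preliminary estimates}\label{sec:prelim}

Unless another measure is shown, integrals are with respect to Haar probability
measure, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. Apart
from matrix coefficients, all functions are real, bounded and Borel, so Fubini's
theorem applies freely. For a function $\varphi$ on $G$, write
$\sd(\varphi):=\|\varphi-\int\varphi\|$ for its standard deviation.

\subsection{Two facts from probability}

The first is an inequality of Chu~\cite[Lemma 1.6]{Chu}. It supplies the main
terms here, as it does in~\cite{Aus}.

\begin{lemma}\label{lem:chu}
Let $f$ be a $[0,1]$-valued function on a probability space, and let
$f_1,\dots,f_k$ be conditional expectations of $f$. Then
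$\int ff_1\cdots f_k\geq(\int f)^{k+1}$.
\end{lemma}

\begin{proof}
Each $f_i$ is positive almost everywhere on $\{f>0\}$, and
$\int_{\{f>0\}}f/f_i=\int1_{\{f_i>0\}}\leq1$. Apply H\"older's inequality on
$\{f>0\}$ to
\[f=(ff_1\cdots f_k)^{1/(k+1)}\prod_{i=1}^k(f/f_i)^{1/(k+1)}.\qedhere\]
\end{proof}

The second is the usual sampling estimate, often called Maurey's empirical
method. Croot and Sisask~\cite{CS} used such estimates to find almost-periods of
convolutions.

\begin{lemma}\label{lem:sample}
Let $Y$ be a probability space, let $\varphi:G\times Y\to[-1,1]$ be measurable,
and let $n\geq1$. There are $h_1,\dots,h_n\in G$ such that
\[\Big\|\frac1n\sum_{i=1}^n\varphi(h_i,\cdot)-\int\varphi(h,\cdot)\dd h
\Big\|_{L^2(Y)}^2\leq\frac1n.\]
\end{lemma}

\begin{proof}
Choose the $h_i$ independently according to $m$. At each point of $Y$ the sample
average has variance at most $1/n$, so the left side has expectation at most
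$1/n$.
\end{proof}

\subsection{One fact from representation theory}

The next lemma is Austin's~\cite[Lemma 5]{Aus}, written out for functions on
$G^2$.

\begin{lemma}\label{lem:schur}
If $G$ is $D$-quasirandom and $U,V$ are functions on $G^2$, then
\[\Big|\iiint U(gx,y)V(x,gy)\dd g\dd x\dd y-\int U\int V\Big|
\leq D^{-1}\|U\|\|V\|.\]
\end{lemma}

\begin{proof}
The triple integral is $\langle WU,V\rangle$, where $W$ is the contraction of
$L^2(G^2)$ given by $WU(x,y):=\int U(gx,g^{-1}y)\dd g$. Choose one unitary matrix
representation $\pi$, of dimension $d_\pi$, from each irreducible class. By
Peter--Weyl and Schur orthogonality~\cite[Chapters II and III]{BtD}, the functions
$\sqrt{d_\pi}\,\pi_{ij}$ form an orthonormal basis of $L^2(G)$. Expanding
\[\pi_{ij}(gx)\,\theta_{kl}(g^{-1}y)
=\sum_{a,b}\pi_{ia}(g)\overline{\theta_{bk}(g)}\;\pi_{aj}(x)\theta_{bl}(y)\]
and integrating over $g$, we find that $W(\pi_{ij}\otimes\theta_{kl})=0$ if
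$\pi\neq\theta$, and that
\[W(\pi_{ij}\otimes\pi_{kl})=d_\pi^{-1}\,\pi_{kj}\otimes\pi_{il}.\]
So $W$ fixes the constants and kills the basis vectors with $\pi\neq\theta$. It
permutes the remaining basis vectors, multiplying each by a factor at most
$D^{-1}$. The lemma follows.
\end{proof}

A special case is Gowers' mixing inequality~\cite{Gow}, in the form given
in~\cite{BNP}.

\begin{corollary}\label{cor:mix}
If $G$ is $D$-quasirandom and $u,v$ are functions on $G$, then each of
\[g\mapsto\int u(x)v(gx)\dd x\qquad\text{and}\qquad g\mapsto\int u(x)v(xg)\dd x\]
has mean $\int u\int v$ and standard deviation at most $D^{-1/2}\|u\|\|v\|$.
\end{corollary}

\begin{proof}
The means are immediate. With $U=v\otimes u$ and $V=u\otimes v$, the left side of
Lemma~\ref{lem:schur} is the variance of the first function. The second function
reduces to the first on inverting $x$ and $g$.
\end{proof}

By Minkowski's inequality, any average of such functions with $|u|,|v|\leq1$ also
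has standard deviation at most $D^{-1/2}$. We include this in references to
Corollary~\ref{cor:mix}.

\section{Counting na\"\i ve corners}\label{sec:naive}

Let $G$ be $D$-quasirandom. For $f:G^2\to[0,1]$, put
\[p_f(y):=\int f(x,y)\dd x,\quad q_f(x):=\int f(x,y)\dd y,\quad
\tau(f):=\iint f(x,y)p_f(y)q_f(x)\dd x\dd y.\]
Lemma~\ref{lem:chu} gives $\tau(f)\geq(\int f)^3$.

\begin{proposition}\label{prop:naive}
Every $f:G^2\to[0,1]$ satisfies $|\int N_f-\tau(f)|\leq\sqrt2\,D^{-1/2}$.
\end{proposition}

\begin{proof}
Let $b(x,y):=f(x,y)-p_f(y)$, so that $|b|\leq1$. Since
$\int f(x,gy)\dd g=q_f(x)$, we have
\[\int N_f-\tau(f)=\langle f,F\rangle,\qquad\text{where}\quad
F(x,y):=\int b(gx,y)f(x,gy)\dd g.\]
Put $U_h(x,y):=b(x,y)b(hx,y)$ and $V_h(x,y):=f(x,y)f(x,hy)$. Expand $F^2$, writing
the two group variables as $g$ and $hg$. Lemma~\ref{lem:schur} then gives
\[\|F\|^2=\int\iiint U_h(gx,y)V_h(x,gy)\dd g\dd x\dd y\dd h
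\leq D^{-1}+\int\Big(\int U_h\Big)\Big(\int V_h\Big)\dd h.\]
By Corollary~\ref{cor:mix}, both $h\mapsto\int U_h$ and $h\mapsto\int V_h$ have
standard deviation at most $D^{-1/2}$. The first has mean zero, because
$\int b(x,y)\dd x=0$ for each $y$. So the last integral is their covariance, and
is at most $D^{-1}$. Hence $\|F\|^2\leq2D^{-1}$.
\end{proof}

The doubling in the next proof is a form of the tensor-square trick, which is
also used in~\cite{Aus}.

\begin{proof}[Proof of Theorem B]
Let $f:=1_E$, $\tau:=\tau(f)$ and $f_{s,t}(x,y):=f(x,y)f(xs,yt)$. Left and right
translations commute, so
\begin{equation}\label{eq:double}
N_f(g)^2=\iint N_{f_{s,t}}(g)\dd s\dd t.
\end{equation}
By Corollary~\ref{cor:mix}, for fixed $y,t$ the quantity $p_{f_{s,t}}(y)$ is within
$D^{-1/2}$ of $p_f(y)p_f(yt)$ in $L^2(\mathrm{d}s)$. Likewise, for fixed $x,s$ the
quantity $q_{f_{s,t}}(x)$ is within $D^{-1/2}$ of $q_f(x)q_f(xs)$ in
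$L^2(\mathrm{d}t)$. All these functions take values in $[0,1]$. Making the two
replacements therefore changes $\iint\tau(f_{s,t})\dd s\dd t$ by at most
$2D^{-1/2}$, and turns it into
\[\iiiint f(x,y)p_f(y)q_f(x)\cdot f(xs,yt)p_f(yt)q_f(xs)\dd s\dd t\dd x\dd y
=\tau^2.\]
Now integrate~\eqref{eq:double} over $g$ and apply Proposition~\ref{prop:naive} to
each $f_{s,t}$. This gives $\int N_f^2\leq\tau^2+(2+\sqrt2)D^{-1/2}$. Applying the
proposition to $f$ as well,
\[\int(N_f-\tau)^2=\Big(\int N_f^2-\tau^2\Big)-2\tau\Big(\int N_f-\tau\Big)
\leq(2+3\sqrt2)D^{-1/2}\leq7D^{-1/2}.\]
Since $\tau\geq\delta^3$, Chebyshev's inequality yields the first bound in the
theorem. The second holds because $\min\{1,r\}\leq\sqrt r$ and $\sqrt7<2\sqrt3$.
\end{proof}

\section{Counting BMZ corners}\label{sec:BMZ}

From now on $f:=1_E$, $M:=M_f$ and $\Mbar:=\int M$.

\subsection{The mean}

\begin{proposition}\label{prop:mean}
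If $G$ is $D$-quasirandom and $n\geq1$, then
$\Mbar\geq\delta^4-n^{-1/2}-2^nD^{-1/2}$.
\end{proposition}

We use the standard encoding of BMZ corners as triangles~\cite{Sol}. The
partitions below are generated by the neighbourhoods of a few random vertices, a
device familiar from Ishigami's work~\cite{Ish}. They need not be regular for $E$:
they only have to approximate one codegree function.

\begin{proof}
\emph{Step 1: sampling.} The measure-preserving substitution
$(x,y,g)=(bc^{-1},b,acb^{-1})$ has $gx=a$ and $gy=ac$. Hence
\[\Mbar=\langle f,\kappa\rangle,\qquad\text{where}\quad
\kappa(a,b):=\int f(a,ac)f(bc^{-1},b)\dd c.\]
By Lemma~\ref{lem:sample} there are $c_1,\dots,c_n$ such that
\[\kappa'(a,b):=\frac1n\sum_if(a,ac_i)f(bc_i^{-1},b)
\quad\text{satisfies}\quad\|\kappa-\kappa'\|\leq n^{-1/2}.\]
Let $\cP$ be the partition of $G$ according to the $n$ bits $f(a,ac_i)$, and $\cQ$
the partition according to the $n$ bits $f(bc_i^{-1},b)$. Each has at most $2^n$
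cells, and we ignore null cells. For $P\in\cP$, $Q\in\cQ$ and $c\in G$, let
\begin{align*}
f_1(P,Q)&:=\text{the average of $f(a,b)$ over $(a,b)\in P\times Q$},\\
f_2(P,c)&:=\text{the average of $f(a,ac)$ over $a\in P$},\\
f_3(Q,c)&:=\text{the average of $f(bc^{-1},b)$ over $b\in Q$},
\end{align*}
and let $\Pi(P,Q,c)\in[0,1]$ be their product. Regard $f_1$ as a step function on
$G^2$. Since $\kappa'$ is constant on each $P\times Q$, it is orthogonal to
$f-f_1$, and so
$|\langle f-f_1,\kappa\rangle|=|\langle f-f_1,\kappa-\kappa'\rangle|\leq n^{-1/2}$.
Therefore
\begin{equation}\label{eq:step}
\Mbar+n^{-1/2}\geq\langle f_1,\kappa\rangle
=\sum_{P,Q}\int m(P)m(Q)\,\Pi(P,Q,c)\dd c.
\end{equation}

\emph{Step 2: mixing.} Replace $m(P)m(Q)$ in~\eqref{eq:step} by
$\int1_P(a)1_Q(ac)\dd a$. By Corollary~\ref{cor:mix}, this changes the sum by at
most
\[D^{-1/2}\sum_{P,Q}\sqrt{m(P)m(Q)}\leq2^nD^{-1/2}.\]
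Write $\cP(a)$ and $\cQ(b)$ for the cells containing $a$ and $b$. After the
substitution $b=ac$, the new sum is
\begin{equation}\label{eq:three}
\iint f_1\big(\cP(a),\cQ(b)\big)\,f_2\big(\cP(a),a^{-1}b\big)\,
f_3\big(\cQ(b),a^{-1}b\big)\dd a\dd b.
\end{equation}
With $c=a^{-1}b$, each of the pairs $(a,b)$, $(a,c)$, $(b,c)$ is Haar distributed,
and $f(a,b)=f(a,ac)=f(bc^{-1},b)$. So each factor in~\eqref{eq:three} is the
conditional expectation of $f(a,b)$ given that factor's two arguments. As
$f\leq1$, Lemma~\ref{lem:chu} shows that~\eqref{eq:three} is at least $\delta^4$.
\end{proof}

\subsection{The variance, and the proof of Theorem C}

Put $u_g(x,y):=f(gx,y)f(gx,gy)$, so that $M(g)=\langle f,u_g\rangle$. As in the
van der Corput step of~\cite{Aus}, replacing $x$ by $g^{-1}x$ gives
\begin{equation}\label{eq:gram}
\langle u_{hg},u_{h'g}\rangle=\iint U_{h,h'}(x,y)V_{h,h'}(x,gy)\dd x\dd y
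\qquad\text{for all }g,h,h'\in G,
\end{equation}
where
\[U_{h,h'}(x,y):=f(hx,y)f(h'x,y),\qquad V_{h,h'}(x,y):=f(hx,hy)f(h'x,h'y).\]
All that matters about these two functions is that they take values in $[0,1]$
and do not depend on $g$.

\begin{proposition}\label{prop:var}
If $G$ is $D$-quasirandom, then $\sd(M)^2\leq2D^{-1/2}$.
\end{proposition}

\begin{proof}
Let $w:=M-\Mbar$. Then $\|w\|^2=\int wM=\langle f,\int w(g)u_g\dd g\rangle$, so
Cauchy--Schwarz gives
\[\|w\|^4\leq\Big\|\int w(g)u_g\dd g\Big\|^2
=\iint w(g)w(hg)\langle u_g,u_{hg}\rangle\dd g\dd h.\]
Write $\langle u_g,u_{hg}\rangle=\gamma(h)+r(g,h)$, where $\gamma(h)\in[0,1]$ is the
mean over $g$. By~\eqref{eq:gram} and Corollary~\ref{cor:mix} we have
$\|r\|\leq D^{-1/2}$. Thus $r$ contributes at most $D^{-1/2}\|w\|^2$, by
Cauchy--Schwarz on $G^2$. The contribution of $\gamma$ is at most
\[\int\Big|\int w(g)w(hg)\dd g\Big|\dd h\leq D^{-1/2}\|w\|^2,\]
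by Corollary~\ref{cor:mix} again, since $\int w=0$. Hence
$\|w\|^4\leq2D^{-1/2}\|w\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
With $D=16^n$ we have $2^nD^{-1/2}=2^{-n}\leq n^{-1/2}\leq\eps/4$. So
Proposition~\ref{prop:mean} gives $\Mbar\geq\delta^4-\eps/2$, and therefore
\begin{equation}\label{eq:B}
B\supseteq\{g:\ M(g)\geq\Mbar-\eps/2\}.
\end{equation}
By Proposition~\ref{prop:var} and Chebyshev's inequality,
$m(G\setminus B)\leq8\cdot4^{-n}/\eps^2\leq n4^{-n}\leq2^{-n}\leq\eps$.
\end{proof}

\subsection{Syndeticity, and the proof of Theorem D}

Quasirandomness plays no part in the next proposition. Its covering translates
are chosen at random, as in~\cite{Aus}. A first sample approximates $\Mbar$ on
average over $g$, and a second sample makes the approximation uniform in $g$.

\begin{proposition}\label{prop:synd}
For any compact group $G$ and any $n\geq1$, the set
$\{g:\ M(g)\geq\Mbar-\sqrt{5/n}\}$ is $n^3$-left-syndetic.
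\end{proposition}

\begin{proof}
\emph{Step 1: the first sample.} Apply Lemma~\ref{lem:sample} to
$u_{hg}(x,y)$, with $(g,x,y)$ ranging over $Y=G^3$. This gives $h_1,\dots,h_n$ for
which
\[\Psi(g):=\Big\|\frac1n\sum_iu_{h_ig}-\int u_h\dd h\Big\|^2
\quad\text{satisfies}\quad\int\Psi\leq\frac1n.\]
Let $\nu$ be the empirical probability measure of the $h_i$. Put $\sigma:=\nu-m$
and $\lambda:=(\nu+m)/2$, so that $|\sigma|\leq2\lambda$. For every $g$,
\begin{equation}\label{eq:Psi}
\Psi(g)=\iint\langle u_{hg},u_{h'g}\rangle\,\sigma(\mathrm{d}h)\,\sigma(\mathrm{d}h').
\end{equation}

\emph{Step 2: the second sample.} Now let $(h,h',x,y)$ range over $Y=G^4$, with
the probability measure $\lambda\otimes\lambda\otimes m\otimes m$.
Lemma~\ref{lem:sample} gives $k_1,\dots,k_{n^2}\in G$ such that
\[R_{h,h'}(x,y):=\frac1{n^2}\sum_jV_{h,h'}(x,k_jy)-\int V_{h,h'}(x,ky)\dd k\]
has norm at most $1/n$ in $L^2(Y)$, and hence in $L^1(Y)$. By~\eqref{eq:gram}
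and~\eqref{eq:Psi}, for \emph{every} $g\in G$ we have
\begin{align*}
\frac1{n^2}\sum_j\Psi(k_jg)-\int\Psi(kg)\dd k
&=\iiiint U_{h,h'}(x,y)R_{h,h'}(x,gy)\dd x\dd y\,
\sigma(\mathrm{d}h)\,\sigma(\mathrm{d}h')\\
&\leq4\|R\|_{L^1(Y)}\leq\frac4n.
\end{align*}
Here $g$ has disappeared because $y\mapsto gy$ preserves $m$.

\emph{Step 3: the covering.} Fix $g\in G$. Since
$\int\Psi(kg)\dd k=\int\Psi\leq1/n$, some $j$ has $\Psi(k_jg)\leq5/n$. Taking the
inner product with $f$,
\[\Big|\frac1n\sum_iM(h_ik_jg)-\Mbar\Big|\leq\Psi(k_jg)^{1/2}\leq\sqrt{5/n}.\]
So some $h_ik_jg$ lies in the given set. Thus its left translates by the at most
$n^3$ elements $(h_ik_j)^{-1}$ cover $G$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Since $\sqrt{5/n}\leq\eps/2$, this follows from~\eqref{eq:B} and
Proposition~\ref{prop:synd}.
\end{proof}

\begin{remark}
For finite $G$ and $\delta>0$, triangle removal gives $\Mbar\geq c(\delta)>0$
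without any quasirandomness~\cite{Sol}. Proposition~\ref{prop:synd} therefore shows
that $\{g:\ M(g)\geq c(\delta)/2\}$ is $O(c(\delta)^{-6})$-left-syndetic in every
finite group. Jamneshan and Pan~\cite{JP} proved a qualitative result of this
kind, in all dimensions, for solvable groups of bounded derived length.

For na\"\i ve corners, the analogue of~\eqref{eq:gram} has $g$ acting in both
coordinates, and Step 2 above breaks down. So we do not answer Austin's question
of whether the set $A$ is also syndetic.
\end{remark}

\end{document}
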